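\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\WW}{\mathbb W}
\newcommand{\Wu}{W^{\triangle}}
\newcommand{\Wd}{W^{\triangledown}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
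\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\numberwithin{equation}{section}

\begin{document}
\title[Twisted Doubling in Families via Graded Lagrangians]{The Twisted Doubling Method in Families via Graded Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Girsch's theorems that the twisted doubling zeta integrals over noetherian coefficient rings are rational and satisfy a functional equation. One determinant controls the support of the integrand, and a grading together with a nilpotent operator reduces the study of the boundary to linear algebra. The same argument yields the intertwining operator, and it is uniform in the residue characteristic.
\end{abstract}
\maketitle

\section{Introduction}

The local factors of a representation of a reductive $p$-adic group are usually extracted from the functional equation of a zeta integral. For a classical group $G$, the doubling integrals of Piatetski-Shapiro and Rallis (\cite{PSR}) apply to all irreducible representations, generic or not, but only allow twists by characters. Twists by representations of $\GL_k$ became available through the twisted doubling integrals of Cai-Friedberg-Ginzburg-Kaplan (\cite{CFGK}). Their local theory over $\mathbb C$ (\cite{CFK}) rests on a multiplicity one theorem of Gourevitch-Kaplan (\cite{GoKa}), and Cai recast the construction so that it includes quaternionic unitary groups (\cite{Cai}).

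One can also ask for local factors of families of representations, that is, of representations over a ring. For general linear groups, $\gamma$-factors of families were defined by Moss (\cite{Moss}) and used by Helm-Moss to establish the local Langlands correspondence in families (\cite{HM}). Girsch carried over the doubling method (\cite{Gi1}) and the twisted doubling method (\cite{Gi2}), and Girsch-Kurinczuk have since treated the Langlands-Shahidi method (\cite{GiKu}). In this article we reprove the two main theorems of \cite{Gi2}, in full generality and by a much shorter argument.

We describe the results, leaving the definitions to Sections \ref{secnot}--\ref{secint}. Let $A$ and $B$ be noetherian algebras over a $\mathbb Z[1/p,\mu_{p^\infty},\sqrt p]$-algebra $R$ and put $C=A\otimes_RB$. Let $S_C$ be the set of Laurent polynomials over $C$ whose highest and lowest coefficients are units. Take a smooth $A[G]$-module $(\pi,V)$ and a $B[\GL_{kn}(D)]$-module $\theta$ of type $(k,n)$. Inducing the universal unramified twist of $\theta$ from the Siegel parabolic $P$ of a larger classical group $G^\Box$ gives a module $I(X,\theta)$. To $v\in V$, $\lambda\in\widetilde V$ and $f\in I(X,\theta)$ one attaches the Laurent series
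$$Z(X,v,\lambda,f)=\int_{G\times N^\circ}\lambda(\pi(g)v)\otimes\ev f(u\iota(g,1))\,\psi^\bullet(u)\,d(g,u)\in C((X)).$$

\begin{mainthm}[Theorem \ref{thmrat}]
If $\widetilde V$ is admissible and finitely generated, then a single $\cP\in S_C$ satisfies $\cP\cdot Z(X,v,\lambda,f)\in C[X^{\pm1}]$ for all $v$, $\lambda$ and $f$.
\end{mainthm}

Let $\mathbb M$ be the standard intertwining operator, which we construct in Section \ref{secM}.

\begin{mainthm}[Theorem \ref{thmfe}]\label{thmB}
Assume in addition that the pairing $V\otimes_A\widetilde V\to A$ is onto and that $\Hom_{C[G]}(V\otimes_A\widetilde V\otimes_RB,C)\cong C$. Then exactly one $\Gamma(X,\pi,\theta,\psi)\in S_C^{-1}C[X^{\pm1}]$ satisfies
$$Z(X^{-1},v,\lambda,\mathbb Mf)=\Gamma(X,\pi,\theta,\psi)\,Z(X,v,\lambda,f)\qquad\text{for all }v,\lambda,f.$$
\end{mainthm}

As in \cite{PSR}, \cite{GoKa} and \cite{Gi2}, the integral is taken over an open orbit in the space $P\backslash G^\Box$ of Lagrangians, and one has to show that the complement of this orbit only contributes torsion. The simplification comes from three observations.
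\begin{itemize}
\item The open orbit is the locus where one determinant is nonzero, and the valuation of this determinant is the exponent of $X$ in the integrand. This shows at once that $Z$ is a Laurent series. It replaces the explicit Iwasawa decomposition and the lattice computations of \cite[Prop.~7.2, Prop.~A.1]{Gi2}, which need $p$ to be odd.
\item The character $\psi^\bullet$ comes from a grading of the underlying space and an operator $e$ of degree one. Every Lagrangian is conjugate to a graded one, say $L$, and one formula, $u_y=\exp(y-y^*)$, produces all the elements of the unipotent radical that we need in the stabiliser of $L$. The contribution of $L$ then either vanishes or satisfies a relation $X^dt=1$ with $t^{\pm1}$ integral over $C$, which exhibits a denominator. No double coset representatives, geometric lemma, Hecke algebras or extensions of scalars are involved.
\item With a second grading the same lemmas construct $\mathbb M$, so that no separate theory of intertwining operators is required.
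\end{itemize}

Several ideas are borrowed. Lemma \ref{lemtheta} is essentially \cite[Lemma 2.20]{Cai}, and the criterion $eL\subseteq L$ and Lemma \ref{lemgraded}(1) are graded forms of \cite[Prop.~2.3, Lemma 2.4]{Cai}. Proposition \ref{proploc} is a version of the localisation principle of Bernstein-Zelevinsky (\cite[\S6]{BZ}). Obtaining denominators from central elements acting on Jacquet modules follows \cite{Wa}, \cite{Dat} and \cite{Gi2}. For $k=1$ a function cutting out the open orbit is familiar from the Braverman-Kazhdan approach to doubling (\cite[Ch.~7]{Li}). We prove all these statements in the form we need, and use no result of \cite{Gi2} or \cite{Cai}. Apart from textbook material we quote one theorem, which \cite{Gi2} quotes as well: Jacquet functors preserve admissibility (\cite{DHKM}). In the rationality theorem it only serves to make the highest coefficient of $\cP$ a unit, see Remark \ref{remelem}.

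\section{Notation and Conventions}\label{secnot}

Let $F$ be a finite extension of $\mathbb Q_p$, with $p$ arbitrary, and let $\varpi$ be a uniformizer of $F$. The pair $(D,\rho)$ is either $F$ with the identity, or the quaternion division algebra over $F$ with its canonical involution, or a quadratic extension of $F$ with its nontrivial automorphism. We write $E$ for the centre of $D$. Vector spaces are finite-dimensional right $D$-spaces unless we say otherwise. For an endomorphism $x$ of such a space put
$$\tr(x)=\tr_{E/F}\operatorname{Trd}(x),\qquad\ord(x)=\operatorname{val}_E\operatorname{Nrd}(x)\in\mathbb Z\cup\{\infty\}.$$
Fix a nontrivial smooth character $\psi\colon F\to\mu_{p^\infty}$. If $\psi(x)\neq1$, then $1-\psi(x)$ divides $p$ and is therefore a unit of $\mathbb Z[1/p,\mu_{p^\infty}]$.

All rings are commutative. The rings $R,A,B,C$ are as in the introduction, and $\Lambda=C[X^{\pm1}]$. The elements of $S_C$ are units in the rings of Laurent series $C((X))$ and $C((X^{-1}))$, so $S_C^{-1}\Lambda$ embeds in both.

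Representations are smooth. One is admissible if its invariants under each compact open subgroup form a finitely generated module over the coefficient ring. We write $\widetilde V$ for the smooth dual of $V$, and $J_{H,\omega}$ for the largest quotient on which a group $H$ acts through a character $\omega$; a trivial $\omega$ is omitted. Haar measures give open pro-$p$ subgroups a volume in $p^{\mathbb Z}$.

\section{Background in Representation Theory}

\subsection{Finiteness Results}

\begin{theorem}[{\cite[Cor.~1.5(2)]{DHKM}}]\label{thmdhkm}
For a connected reductive group over $F$ and a noetherian $\mathbb Z[1/p]$-algebra of coefficients, every Jacquet functor sends admissible representations to admissible representations.
\end{theorem}

\begin{lemma}\label{lemintegral}
Let $\sigma$ be an admissible, finitely generated representation of a possibly disconnected reductive $p$-adic group, over a noetherian $\mathbb Z[1/p]$-algebra. Let $P'=M'N'$ be a parabolic subgroup of the identity component and let $z$ be central in $M'$. Then the endomorphisms $z$ and $z^{-1}$ of $J_{N'}(\sigma)$ are integral over the coefficient ring.
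\end{lemma}
\begin{proof}
As $P'$ is cocompact, $\sigma$ is finitely generated over $P'$. So $J_{N'}(\sigma)$ is generated over $M'$ by its invariants under some compact open subgroup of $M'$. These form a finitely generated module by Theorem \ref{thmdhkm}. By Cayley-Hamilton a monic polynomial in $z^{\pm1}$ kills them, and then it kills all of $J_{N'}(\sigma)$ since $z$ is central.
\end{proof}

\begin{lemma}\label{lemtorsion}
Let $t$ be an automorphism of a $C$-module $J$ such that $t$ and $t^{-1}$ are integral over $C$, and let $d\neq0$. Then an element of $S_C$ kills the cokernel of $1-X^dt$ on $J[X^{\pm1}]$.
\end{lemma}
\begin{proof}
Choose monic $Q_1,Q_2$ of positive degree with $Q_1(t)=Q_2(t^{-1})=0$. On the cokernel $t=X^{-d}$, so $Q_1(X^{-d})+Q_2(X^d)$ will do. (The device of adding $Q_1$ and $Q_2$ is from \cite[Prop.~3.5]{Gi2}.)
\end{proof}

\subsection{Coinvariants}
The next two lemmas are standard over $\mathbb C$ (\cite{BZ}). We check them over $R$-algebras.

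\begin{lemma}\label{lemfrob}
Let $H'$ be a closed subgroup of a $p$-adic Lie group $H$, and $\sigma$ a representation of $H'$. Then $J_H(\cInd_{H'}^H\sigma)$ is a quotient of $J_{H',\delta}(\sigma)$, for a character $\delta\colon H'\to R^\times$ that is trivial on compact subgroups.
\end{lemma}
\begin{proof}
For $\phi\in C_c^\infty(H,R)$ and $\xi\in\sigma$ put $\phi_\xi(x)=\int_{H'}\phi(s^{-1}x)\sigma(s)\xi\,ds$, with $ds$ a left Haar measure. These functions span $\cInd\sigma$: if $K\subseteq H$ is an open pro-$p$ subgroup, a right $K$-invariant element with support in $H'xK$ and value $\xi$ at $x$ is $(1_{xK})_\xi$ times a power of $p$. Each $\phi$ is a combination of right translates of $1_K$ for all small $K$. Hence the class of $\phi_\xi$ in the coinvariants is $(\int_H\phi)\,j(\xi)$, where we use a right Haar measure and $j$ is a linear surjection from $\sigma$. Finally $\phi_{\sigma(s)\xi}$ equals $\phi(s\,\cdot)_\xi$ times a value of the modulus character of $H'$. Thus $j(\sigma(s)\xi)=\delta(s)j(\xi)$, where $\delta$ is a ratio of modulus characters.
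\end{proof}

\begin{lemma}\label{lemfourier}
Let $J$ be a representation of a finite-dimensional $F$-vector space $\mathfrak a$. If $J_{\mathfrak a,\eta}(J)=0$ for all nontrivial smooth characters $\eta\colon\mathfrak a\to\mu_{p^\infty}$, then $\mathfrak a$ acts trivially.
\end{lemma}
\begin{proof}
Suppose that a lattice $\mathfrak a_0$ does not fix $\xi\in J$. Then $\xi$ has a nonzero component for some nontrivial character $\eta_0$ of $\mathfrak a_0$. Extend $\eta_0$ step by step to characters $\eta_i$ of $p^{-i}\mathfrak a_0$, keeping the $\eta_i$-component of $\xi$ nonzero, and let $\eta$ be their union. An element of the kernel of $J\to J_{\mathfrak a,\eta}(J)$ has zero $\eta_i$-component for large $i$. So $\xi$ is not in this kernel, a contradiction.
\end{proof}

\section{Degenerate Whittaker Models}

Let $L=\bigoplus_{j\in\mathbb Z}L_j$ be a graded vector space. Write $\mathfrak n(L)$ for the space of sums of endomorphisms of negative degree, and $N(L)=1+\mathfrak n(L)=\exp\mathfrak n(L)$. An endomorphism $e$ of degree one defines a character $\psi_e(u)=\psi(\tr(eu))$ of $N(L)$. Endomorphisms of nonzero degree have trace zero, so $\psi_e(\exp y)=\psi(\tr(ey))$.

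\begin{definition}\label{deftype}
Let $\dim L=kn$. An admissible, finitely generated $B[\GL(L)]$-module $\theta$ satisfying Schur's lemma is \emph{of type $(k,n)$} if for every grading of $L$ and every $e$ of degree one the module $J_{N(L),\psi_e}(\theta)$ is
\begin{enumerate}
\item free of rank one when $L=L_0\oplus\dots\oplus L_{k-1}$ and $e\colon L_{j-1}\to L_j$ is bijective for $0<j<k$,
\item zero when $e^k\neq0$.
\end{enumerate}
\end{definition}

This is \cite[Def.~4.2]{Gi2} after splitting the flags that appear there. (The composite in \cite[Def.~4.1(2)]{Gi2} is printed with $k+1$ factors, but is used with $k$ factors in \cite[Prop.~A.5]{Gi2}, in agreement with \cite[Def.~2.6]{Cai}.) From now on $\theta$ is of type $(k,n)$. For a subspace $U\subseteq L$ let $N_U=1+\Hom(L/U,U)$ be the unipotent radical of its stabiliser.

\begin{lemma}\label{lemtheta}
Suppose that $L$ has no negative degrees and that $L_0=U\oplus U'$, where $eU=0$ and $e^{k-1}$ is injective on $U'$. Then $\theta\to J_{N(L),\psi_e}(\theta)$ factors through $J_{N_U}(\theta)$.
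\end{lemma}
\begin{proof}
Put $\mathfrak a=\Hom(U',U)$, extending maps by zero. For $x\in\mathfrak a$ we have $ex=xe=0$, so $1+\mathfrak a$ acts on $J=J_{N(L),\psi_e}(\theta)$. Its characters are $1+x\mapsto\psi(\tr(bx))$ with $b\in\Hom(U,U')$. The corresponding coinvariants of $J$ are the twisted Jacquet module of $\theta$ for $e+b$ and the grading in which $U$ has been moved to degree $-1$. They vanish for $b\ne0$, since $(e+b)^k|_U=e^{k-1}b\neq0$. By Lemma \ref{lemfourier}, $1+\mathfrak a$ acts trivially on $J$. It remains to note that $N_U$ is generated by $1+\mathfrak a$ and $1+\Hom(L_{>0},U)$, and that the latter group lies in the kernel of $\psi_e$.
\end{proof}

\section{Classical Groups}

Let $W$ be an $n$-dimensional space with a nondegenerate hermitian or skew-hermitian form $h$ with respect to $\rho$, and let $G$ be its isometry group. As in \cite{Gi2} we take $n$ even if $D=F$. We use Witt's theorem, that an isometry between subspaces of $W$ extends to an element of $G$, and the fact that $G$ is generated by quasi-reflections and transvections (\cite[Ch.~I, II]{Di}). Each of these generators lies in a compact subgroup, so
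\begin{equation}\label{eqcompact}
\text{$G$ is generated by its compact subgroups.}
\end{equation}
The same is true of a unipotent group. In particular, modulus characters and $\mathbb Z$-valued continuous homomorphisms are trivial on such groups.

\section{Setup of the Method}\label{secsetup}

Let $\WW$ be the orthogonal sum of $k$ copies of $(W,h)\oplus(W,-h)$. We call its form $h$ again and its isometry group $G^\Box$. The adjoint of an endomorphism $x$ is $x^*$, and $\tr(x^*)=\tr(x)$. Write $(w,w')_j$ for a vector in the $j$-th copy and put
$$W^+=\{(w,0)_1\},\quad W^-=\{(0,w)_1\},\quad\Wu_j=\{(w,w)_j\},\quad\Wd_j=\{(w,-w)_j\},$$
as well as $\Wu=\bigoplus_j\Wu_j$ and $\Wd=\bigoplus_j\Wd_j$. For $g_1,g_2\in G$ the element $\iota(g_1,g_2)\in G^\Box$ acts by $g_2$ on $W^-$ and by $g_1$ on the other $2k-1$ copies of $W$.

\subsection{Lagrangians and Sections}
Let $P=MN$ and $\overline P=M\overline N$ be the stabilisers of $\Wu$ and $\Wd$. Restriction to $\Wu$ identifies $M$ with $\GL(\Wu)\cong\GL_{kn}(D)$, and we regard $\theta$ as a representation of this group. Let $I=I(X,\theta)$ be the module of locally constant functions $f\colon G^\Box\to\theta[X^{\pm1}]$ with
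\begin{equation}\label{eqind}
f(qx)=\delta_P^{1/2}(q)\,X^{\ord(q|_{\Wu})}\,\theta(q|_{\Wu})f(x)\qquad(q\in P),
\end{equation}
on which $G^\Box$ acts by right translation.

The map $x\mapsto x^{-1}\Wu$ identifies $P\backslash G^\Box$ with the compact space $\cX$ of Lagrangians, that is, of subspaces $L=L^\perp$. For a locally closed $\cZ\subseteq\cX$ let $I(\cZ)$ consist of the locally constant functions on the preimage of $\cZ$ that satisfy \eqref{eqind} and whose support in $\cZ$ is compact. A continuous section of $G^\Box\to\cX$ identifies $I(\cZ)$ with $C_c^\infty(\cZ,\theta[X^{\pm1}])$. So for $\cZ'$ closed in $\cZ$ we have an exact sequence
\begin{equation}\label{eqexact}
0\to I(\cZ\setminus\cZ')\to I(\cZ)\to I(\cZ')\to0.
\end{equation}
For a complement $Y$ of $\Wu$ in $\WW$ we put $\Omega_Y=\{L\in\cX\mid L\cap Y=0\}$, an open set.

\subsection{Gradings and the Character $\psi^\bullet$}
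Call a grading of $\WW$ \emph{compatible} if $h(\WW_i,\WW_j)=0$ whenever $i+j\neq0$. Taking adjoints then preserves degrees. For a subspace $L$, let $\gr L$ be the graded subspace whose $j$-th piece is the projection of $L\cap\WW_{\le j}$ to $\WW_j$. We use two compatible gradings.

The \emph{Siegel grading} has $\WW_{-1}=\Wd$ and $\WW_1=\Wu$. For it $G^\Box\cap N(\WW)=\overline N$.

The \emph{doubling grading}, which is in force except in Proposition \ref{propM}, has
$$\WW_{-j}=\Wd_{j+1},\qquad\WW_0=W^+\oplus W^-,\qquad\WW_j=\Wu_{j+1}\qquad(1\le j\le k-1).$$
For it we put $N^\bullet=G^\Box\cap N(\WW)$ and $N^\circ=N^\bullet\cap\overline N$. Let $\alpha$ be the endomorphism of degree one that is zero on $\WW_{\geq0}$ and sends $(w,-w)_2$ to $(2w,0)_1$ and $(w,-w)_j$ to $(w,-w)_{j-1}$ for $j\geq3$. The character $\psi^\bullet$ is the restriction of $\psi_\alpha$ to $N^\bullet$. The group $\iota(G\times G)$ preserves the grading and commutes with $\alpha$, so it normalises $N^\bullet$ and fixes $\psi^\bullet$.

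Put $e=\alpha-\alpha^*$. It agrees with $\alpha$ on $\WW_{<0}$, and it sends $(w,w')_1$ to $-(w,w)_2$ and $(w,w)_j$ to $-(w,w)_{j+1}$, where a vector with index $k+1$ is zero. Thus $eW^-=0$, and $e$ induces isomorphisms
\begin{equation}\label{eqchain}
\WW_{1-k}\to\dots\to\WW_{-1}\to W^+\to\WW_1\to\dots\to\WW_{k-1}.
\end{equation}
Finally we put
$$Y^\bullet=\WW_{<0}\oplus W^+,\qquad\Omega=\Omega_{Y^\bullet},\qquad H_1=N^\bullet\iota(1\times G),\qquad H_2=N^\bullet\iota(G\times G).$$
The linear algebra that we need about these objects is proved in Appendix \ref{app}.

\section{The Zeta Integrals}\label{secint}

\subsection{Integrals as Laurent Series}

\begin{lemma}\label{lemconv}
Let $Y$ be a complement of $\Wu$. Let $T\subseteq G^\Box$ map homeomorphically onto $\Omega_Y$, and assume that $tY=Y$ and $\ord(t|_Y)=0$ for all $t\in T$. Then for $f\in I$ the coefficient of $X^j$ in $f|_T$ has compact support for every $j$, and is zero for $j\ll0$.
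\end{lemma}
\begin{proof}
For $x\in G^\Box$ let $\Delta(x)$ be the value of $\ord$ on the composite $Y\xrightarrow{x}\WW\to\WW/\Wu\cong Y$. It is finite exactly when $x^{-1}\Wu\in\Omega_Y$, and it is zero on $T$. As $\WW/\Wu$ is dual to $\Wu$, we have $\Delta(qx)=\Delta(x)-\ord(q|_{\Wu})$ for $q\in P$.

Choose a compact set $K$ with $G^\Box=PK$. There is an $m$ such that $\Delta\geq-m$ on $K$ and the finitely many values of $f$ on $K$ only involve powers $X^i$ with $|i|\le m$. Write $t\in T$ as $t=q\kappa$ with $q\in P$ and $\kappa\in K$. Then $\ord(q|_{\Wu})=\Delta(\kappa)$, so by \eqref{eqind} the power $X^j$ can occur in $f(t)$ only if $|j-\Delta(\kappa)|\le m$. This forces $j\geq-2m$. It also confines $\kappa$ to the compact set $K\cap\{\Delta\le j+m\}$, whose image in $\cX$ is a compact subset of $\Omega_Y$.
\end{proof}

Integrals of such functions are taken coefficient by coefficient and are Laurent series in $X$. Changes of variables and Fubini's theorem apply to each coefficient. If $f\in I(\Omega_Y)$, then $f|_T$ has compact support and the integral is a Laurent polynomial.

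\subsection{Definition and Invariance}
By Lemma \ref{lemopen}(1) the pair $(N^\bullet\cap M,{\psi^\bullet}^{-1})$ is $(N(\Wu),\psi_{-e})$, which is of the kind considered in Definition \ref{deftype}(1). We fix an isomorphism between the corresponding twisted Jacquet module and $B$, and obtain a surjection $\ev\colon\theta\to B$. This is evaluation at the identity in the degenerate Whittaker model; in particular the surjectivity assumed in \cite[Thm.~10.1]{Gi2} is automatic. The elements $\iota(g,g)\in M$ preserve the pair, so there is a smooth character $\chi\colon G\to B^\times$ with
$$\ev\circ\,\theta(\iota(g,g))=\chi(g)\ev.$$

Lemma \ref{lemconv} applies to $Y^\bullet$ and $T=N^\circ\iota(G\times1)$, by Lemma \ref{lemopen}(2) and \eqref{eqcompact}. So for a smooth $A[G]$-module $(\pi,V)$, and for $v\in V$, $\lambda\in\widetilde V$ and $f\in I$, we may define
$$\ell(f)=\int_{N^\circ}\ev f(u)\,\psi^\bullet(u)\,du,\qquad Z(X,v,\lambda,f)=\int_G\lambda(\pi(g)v)\otimes\ell(\iota(g,1)f)\,dg.$$
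Let $\tau$ be the $\Lambda$-module $(V\otimes_A\widetilde V)\otimes_RB[X^{\pm1}]$, on which $u\iota(g_1,g_2)\in H_2$ acts by
$$\psi^\bullet(u)\chi(g_2)^{-1}\,\pi(g_1)\otimes\widetilde\pi(g_2).$$
Unadorned tensor products of $B[X^{\pm1}]$-modules are taken over $B[X^{\pm1}]$.

\begin{proposition}\label{propinv}
The zeta integral is an $H_2$-invariant $\Lambda$-linear map $Z\colon\tau\otimes I\to C((X))$, and it sends $\tau\otimes I(\Omega)$ into $\Lambda$.
\end{proposition}
\begin{proof}
The function $\ev f(u)\psi^\bullet(u)$ on $N^\bullet$ is left invariant under $N^\bullet\cap M$, and $\ell(f)$ is its integral over $(N^\bullet\cap M)\backslash N^\bullet\cong N^\circ$. Hence $\ell(uf)=\psi^\bullet(u)^{-1}\ell(f)$ for $u\in N^\bullet$. Conjugating the variable by $\iota(g,g)$ and using \eqref{eqcompact} gives $\ell(\iota(g,g)f)=\chi(g)\ell(f)$. Therefore
$$\ell\big(\iota(g,1)\,u\iota(g_1,g_2)f\big)=\psi^\bullet(u)^{-1}\chi(g_2)\,\ell\big(\iota(g_2^{-1}gg_1,1)f\big),$$
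and the invariance follows on substituting $g\mapsto g_2gg_1^{-1}$. The last assertion was noted after Lemma \ref{lemconv}.
\end{proof}

\section{Rationality of the zeta integral}\label{secrat}

\begin{theorem}\label{thmrat}
Suppose that $\widetilde V$ is admissible and finitely generated over $A[G]$, and that $\theta$ is of type $(k,n)$. Then there is a $\cP\in S_C$ with $\cP\cdot Z(X,v,\lambda,f)\in\Lambda$ for all $v\in V$, $\lambda\in\widetilde V$ and $f\in I(X,\theta)$.
\end{theorem}

We deduce this from two propositions. The first is stated in a generality that also covers the intertwining operator. Let $H$ be a closed subgroup of $G^\Box$ and, for the moment, let $\tau$ be any smooth $\Lambda[H]$-module. For a locally closed $H$-stable $\cZ\subseteq\cX$ put
$$\cM(\cZ)=J_H(\tau\otimes I(\cZ)).$$

\begin{proposition}\label{proploc}
Fix a compatible grading and a graded complement $Y$ of $\Wu$, and assume that the $H$-orbits on $\cX$ are the fibres of $L\mapsto\gr(L\cap Y)$. Then the orbits are locally closed. If $\cP_0\in\Lambda$ kills $\cM(O)$ for every orbit $O\neq\Omega_Y$, then some power of $\cP_0$ kills every $H$-invariant $\Lambda$-linear map on $\tau\otimes I$ that vanishes on $\tau\otimes I(\Omega_Y)$.
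\end{proposition}

By Lemma \ref{lemorbits} the assumption on the orbits holds for $Y=Y^\bullet$ and $H=H_1$.

\begin{proposition}\label{propbdry}
Under the hypotheses of Theorem \ref{thmrat}, let $H=H_1$ and let $\tau$ be as in Section \ref{secint}. Then one element of $S_C$ kills $\cM(O)$ for all orbits $O\neq\Omega$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmrat}]
The two propositions provide a $\cP\in S_C$ such that
\begin{equation}\label{eqkey}
\cP\beta=0\quad\text{for all $H_1$-invariant $\Lambda$-linear maps $\beta$ on $\tau\otimes I$ that vanish on $\tau\otimes I(\Omega)$.}
\end{equation}
By Proposition \ref{propinv} the composite of $Z$ with $C((X))\to C((X))/\Lambda$ is such a map.
\end{proof}

For $p=2$, \cite[Remark 8.6]{Gi2} defines $Z$ as an invariant $S_C^{-1}\Lambda$-valued extension of the integral on $\tau\otimes I(\Omega)$. By \eqref{eqkey} this agrees with our definition.

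\subsection{Proofs of the two propositions}

\begin{proof}[Proof of Proposition \ref{proploc}]
Put $r(L)=\sum_j\dim(L\cap Y_{\le j})$, summed over the degrees that occur in $Y$. Each summand is upper semicontinuous and $H$-invariant. On a level set $\cZ$ of $r$ the summands are therefore locally constant. So $\varphi(L)=\gr(L\cap Y)$ is a continuous map from $\cZ$ to a compact totally disconnected space, namely a product of Grassmannians. In particular the orbits are locally closed.

Let $\cZ$ be a level set with $r>0$ and let $m\in\cM(\cZ)$. Locally constant functions on the target of $\varphi$ act on $\cM(\cZ)$ by multiplication. For a point $c$ of the target, $\cP_0m$ maps to zero in $\cM(\varphi^{-1}(c))$. By \eqref{eqexact} and the right exactness of tensor products and coinvariants, $\cP_0m$ is represented by sections with compact support disjoint from $\varphi^{-1}(c)$. So it is killed by the characteristic function of an open and closed neighbourhood of $c$. Finitely many of these neighbourhoods cover the target, and we can make them disjoint. Hence $\cP_0m=0$.

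The sets $\{r\geq i\}$ form a finite filtration of $\cX\setminus\Omega_Y=\{r\ge1\}$ by closed subsets. Applying \eqref{eqexact} repeatedly, we find that a power of $\cP_0$ kills $\cM(\cX\setminus\Omega_Y)$. The maps in the statement factor through this module.
\end{proof}

For a single orbit we use Lemma \ref{lemfrob}. Let $O$ be a locally closed orbit, let $L=x^{-1}\Wu\in O$ have stabiliser $H_L$, and view $\theta$ as a representation of $\GL(L)$ through $x$. By Baire's theorem $O\cong H_L\backslash H$, so $f\mapsto f(x\,\cdot)$ identifies $\tau\otimes I(O)$ with a compact induction from $H_L$. Hence $\cM(O)$ is a quotient of the module $\cE_L$ of coinvariants of $\tau\otimes\theta[X^{\pm1}]$ under the operators
\begin{equation}\label{eqfibre}
\delta_L(s)\,X^{\ord(s|_L)}\,\tau(s)\otimes\theta(s|_L)\qquad(s\in H_L).
\end{equation}
Here $\delta_L\colon H_L\to R^\times$ is a character that is trivial on compact subgroups, and so on unipotent elements.

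\begin{proof}[Proof of Proposition \ref{propbdry}]
By Lemma \ref{lemgraded}(1) the orbit $O$ contains a graded Lagrangian $L$. For $y\in\mathfrak n(\WW)$ with image in $L$, parts (2) and (3) of that lemma give an element $u_y\in N^\bullet\cap H_L$ whose operator \eqref{eqfibre} is
$$\psi(\tr(ey))\otimes\theta(\exp(y|_L)).$$

Suppose first that $eL\not\subseteq L$. Then $e$ induces a nonzero map $L_j\to\WW_{j+1}/L_{j+1}$ for some $j$. Choose $y\colon\WW_{j+1}/L_{j+1}\to L_j$ with $\psi(\tr(ey))\neq1$, and extend it by zero to the other degrees. Then $y|_L=0$, so the unit $1-\psi(\tr(ey))$ kills $\cE_L$, and $\cE_L=0$.

Now let $eL\subseteq L$. By Lemma \ref{lemgraded}(2) and (3), $\cE_L$ is a quotient of $\tau\otimes J_{N(L),\psi_{-e}}(\theta)[X^{\pm1}]$. If $L_j\neq0$ for some $j<0$, then $e^kL\neq0$ by \eqref{eqchain}, and again $\cE_L=0$.

This leaves $L=L_0\oplus\WW_{>0}$. Put $U=L_0\cap W^-$. By Lemma \ref{lemorbits} it has the same dimension as $L_0\cap W^+=L\cap Y^\bullet$, which is nonzero because $L\notin\Omega$. By \eqref{eqchain}, Lemma \ref{lemtheta} applies, so $\cE_L$ is a quotient of $\tau\otimes J_{N_U}(\theta)[X^{\pm1}]$.

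Regard $U$ as a totally isotropic subspace of $W$, and let $N'$ be the unipotent radical of its stabiliser in $G$. Let $z\in G$ act by $\varpi$ on $U$, by $\varpi^{-1}$ on a totally isotropic complement $U^*$ of $U^\perp$, and trivially on $(U\oplus U^*)^\perp$. If $g=z$ or $g\in N'$, then $(g-1)U^\perp\subseteq U$. Since $L_0\subseteq W^+\oplus U^\perp$, the map $\iota(1,g)-1$ sends $L$ into $U$, and thus $\iota(1,g)\in H_L$.

For $g\in N'$ the restriction $\iota(1,g)|_L$ lies in $N_U$, and $\chi(g)=1$ because $z^igz^{-i}\to1$. So $\cE_L$ is a quotient of $J[X^{\pm1}]$, where
$$J=\big(V\otimes_AJ_{N'}(\widetilde V)\big)\otimes_RJ_{N_U}(\theta).$$
The restriction $z'=\iota(1,z)|_L$ is $\varpi$ on $U$ and the identity on $L/U$. It is therefore central in a Levi subgroup of the stabiliser of $U$ in $\GL(L)$, and $d=\ord(z')>0$. The operator \eqref{eqfibre} for $\iota(1,z)$ is $X^dt$, where $t$ is a unit of $C$ times $1\otimes\widetilde\pi(z)\otimes\theta(z')$. By Lemma \ref{lemintegral}, $t^{\pm1}$ is a product of commuting integral endomorphisms of $J$, and so is integral over $C$. By Lemma \ref{lemtorsion}, an element of $S_C$ kills $\cE_L$ and hence $\cM(O)$.

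Finally, Witt's theorem and Lemma \ref{lemorbits} show that $\iota(G\times1)$ permutes transitively the orbits of this last kind with a given $\dim U$. This group normalises $H_1$ and acts on $\tau$, so the corresponding $\Lambda$-modules $\cM(O)$ are isomorphic. A finite product of the polynomials found above thus kills all $\cM(O)$.
\end{proof}

\begin{remark}\label{remelem}
The elements $z$ and $z'$ contract $N'$ and $N_U$, and for contracting elements Lemma \ref{lemintegral} is elementary. Indeed, let $K$ be a small open pro-$p$ subgroup with an Iwahori decomposition. The Hecke operator of $KzK$ on the finitely generated module $\sigma^K$ lifts the action of $z$ on the image of $\sigma^K$ in the Jacquet module, up to a unit, and Cayley-Hamilton applies. Using only $Q_1$ in Lemma \ref{lemtorsion}, we thus obtain Theorem \ref{thmrat} with $\cP\in1+XC[X]$ without Theorem \ref{thmdhkm}. If $C$ is a field, this is the full statement.
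\end{remark}

\section{The Intertwining Operator}\label{secM}

Let $\mathbf w\in G^\Box$ be the involution $(w,w')_j\mapsto(w,-w')_j$. It interchanges $\Wu$ and $\Wd$. Put $\theta^{\mathbf w}(m)=\theta(\mathbf wm\mathbf w)$ for $m\in M$, and transport the Haar measure of $N$ to $\overline N=\mathbf wN\mathbf w$. The following operator is that of \cite[Prop.~9.1]{Gi2}; see \cite{Dat} and \cite{MT} for general constructions.

\begin{proposition}\label{propM}
There is a unique $B[X^{\pm1}][G^\Box]$-linear map $\mathbb M\colon I(X,\theta)\to S_B^{-1}I(X^{-1},\theta^{\mathbf w})$ with $\mathbb Mf(1)=\int_Nf(\mathbf wu)\,du$ for all $f$ supported in $P\mathbf wP$. Moreover $\cQ\mathbb M$ takes values in $I(X^{-1},\theta^{\mathbf w})$ for some $\cQ\in S_B$.
\end{proposition}
\begin{proof}
We use the Siegel grading and $Y=\Wd$, and apply Section \ref{secrat} with $C=B$. By Lemma \ref{lemconv} with $T=\overline N$, the integral
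$$\Phi(f)=\int_{\overline N}f(u)\,du\in\theta((X))$$
is defined for all $f\in I$. It is $\overline N$-invariant, and conjugating the variable gives
\begin{equation}\label{eqPhi}
\Phi(mf)=\delta_P^{-1/2}(m)\,X^{\ord(m|_{\Wu})}\,\theta(m)\Phi(f)\qquad(m\in M).
\end{equation}
Let $a\in M$ be $\varpi$ on $\Wu$, and hence $\varpi^{-1}$ on $\Wd$. By Schur's lemma $\Phi(af)=cX^{d}\Phi(f)$, where $c\in B^\times$ and $d=\ord(a|_{\Wu})$. Put $H=\overline N\langle a\rangle$ and let $\tau$ be the character of $H/\overline N$ with $\tau(a)=c^{-1}X^{-d}$. Then $\Phi$ is an $H$-invariant map on $\tau\otimes I$.

A graded Lagrangian is determined by its piece of degree $-1$, and $H$ fixes every subspace of $Y$. So by Lemma \ref{lemgraded}(1) the $H$-orbits are the fibres of $L\mapsto L\cap Y$. Let $L=U\oplus L_1$ be graded with $U=L\cap Y\neq0$. By Lemma \ref{lemgraded}(2), $\cE_L$ is a quotient of $J_{N_U}(\theta)[X^{\pm1}]$. We have $a|_L=\varpi z^{-2}$, where $z$ is $\varpi$ on $U$ and the identity on $L_1$. The operator \eqref{eqfibre} for $a$ is therefore a unit of $B$ times $X^{-2\ord(z)}\theta(z)^{-2}$. By Lemmas \ref{lemintegral} and \ref{lemtorsion}, an element of $S_B$ kills $\cE_L$. The group $M$ normalises $H$, fixes $\tau$, and permutes transitively the orbits with a given $\dim U$. So one element of $S_B$ kills all $\cM(O)$ with $O\ne\Omega_Y$.

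Apply Proposition \ref{proploc} to $\Phi$ modulo $\theta[X^{\pm1}]$. We get $\cQ\in S_B$ with $\cQ\Phi(I)\subseteq\theta[X^{\pm1}]$. Now \eqref{eqPhi} shows that $\mathbb Mf(x)=\Phi(\mathbf wxf)$ has the required properties. If $\mathbb M'$ is another such map, then $f\mapsto\mathbb M'(\mathbf wf)(1)-\Phi(f)$ is $H$-invariant on $\tau\otimes I$ and vanishes on $I(\Omega_Y)$. It is killed by $\cQ$, so it is zero and $\mathbb M'=\mathbb M$.
\end{proof}

\begin{lemma}\label{lemdual}
The module $\theta^{\mathbf w}$ is of type $(k,n)$, and its character $\chi$ is that of $\theta$.
\end{lemma}
\begin{proof}
Let $\dagger$ be the adjoint for the nondegenerate form $h(x,\mathbf wy)$ on $\Wu$, so that $\mathbf wm\mathbf w=(m^\dagger)^{-1}$ in $\GL(\Wu)$. This automorphism takes the pair attached to a grading and an operator $b$ of degree one to the pair attached to the dual grading and $-b^\dagger$. It thus preserves the conditions of Definition \ref{deftype}.

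The $\Wu_j$ are mutually orthogonal for this form, so the dual of the doubling grading is its negative, and $(e|_{\Wu})^\dagger$ sends $(w,w)_{j+1}$ to $-(w,w)_j$. Define $m_0\in M$ by $(w,w)_j\mapsto(-1)^j(w,w)_{k+1-j}$. It reverses the grading and conjugates $e|_{\Wu}$ into $-(e|_{\Wu})^\dagger$. So $m_0$ and $\mathbf w$ conjugate $(N(\Wu),\psi_{-e})$ into the same pair, and $\ev\circ\,\theta(m_0)^{-1}$ can serve as the map $\ev$ of $\theta^{\mathbf w}$. Both $m_0$ and $\mathbf w$ commute with all $\iota(g,g)$, which gives the second claim.
\end{proof}

\section{The Functional Equation}

By Lemma \ref{lemdual}, Sections \ref{secint} and \ref{secrat} apply to $I(X^{-1},\theta^{\mathbf w})$, with the same module $\tau$ as for $I(X,\theta)$. We fix a map $\ev$ for $\theta^{\mathbf w}$; it is unique up to $B^\times$. Under the hypotheses of Theorem \ref{thmrat} we can then put
$$Z(X^{-1},v,\lambda,\mathbb Mf)=\cQ^{-1}Z(X^{-1},v,\lambda,\cQ\mathbb Mf)\in S_C^{-1}\Lambda.$$

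\begin{theorem}\label{thmfe}
Suppose that $\theta$ is of type $(k,n)$, and that
\begin{itemize}
\item $\widetilde V$ is admissible and finitely generated over $A[G]$,
\item the pairing $V\otimes_A\widetilde V\to A$ is onto,
\item $\Hom_{C[G]}(V\otimes_A\widetilde V\otimes_RB,C)\cong C$ for the diagonal action of $G$.
\end{itemize}
Then there is a unique $\Gamma(X,\pi,\theta,\psi)\in S_C^{-1}\Lambda$ such that for all $v\in V$, $\lambda\in\widetilde V$ and $f\in I(X,\theta)$
$$Z(X^{-1},v,\lambda,\mathbb Mf)=\Gamma(X,\pi,\theta,\psi)\,Z(X,v,\lambda,f).$$
\end{theorem}

We first treat the open orbit.

\begin{proposition}\label{propopen}
Under these hypotheses there is a $\xi_0\in\tau\otimes I(\Omega)$ with $Z(\xi_0)=1$, and an $H_2$-invariant $\Lambda$-linear map $\beta\colon\tau\otimes I(\Omega)\to\Lambda$ with $\beta(\xi_0)=0$ is zero.
\end{proposition}
\begin{proof}
Choose $\varphi_0=\sum v_i\otimes\lambda_i$ with $\sum\lambda_i(v_i)=1$, and $\xi\in\theta$ with $\ev\xi=1$. Let $K\subseteq G$ and $N_0\subseteq N^\circ$ be open pro-$p$ subgroups such that $K$ fixes the $v_i$ and $\psi^\bullet$ is trivial on $N_0$. By Lemma \ref{lemopen}(2) there is an $f_0\in I(\Omega)$ whose restriction to $N^\circ\iota(G\times1)$ is $\xi$ on $N_0\iota(K\times1)$ and zero elsewhere. Then $Z(\varphi_0\otimes f_0)$ is a power of $p$, and we rescale to get $\xi_0$.

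Let $\mathbf H$ be the module of all $H_2$-invariant $\Lambda$-linear maps $\tau\otimes I(\Omega)\to\Lambda$. Apply \eqref{eqfibre} with $H=H_2$ and $L=\Wu$. By Lemma \ref{lemopen}(2) the stabiliser consists of the products $u\iota(g,g)$ with $u\in N^\bullet\cap M$, so $\delta_L$ and $\ord$ are trivial on it by \eqref{eqcompact}. The coinvariants under $N^\bullet\cap M$ are identified with $\tau$ by $\ev$, and in the action of $\iota(g,g)$ the two factors $\chi(g)^{\pm1}$ cancel. Hence $\mathbf H$ embeds in
$$\Hom_{C[G]}(V\otimes_A\widetilde V\otimes_RB,\Lambda).$$
Each coefficient of an element of this module lies in $\Hom_{C[G]}(V\otimes_A\widetilde V\otimes_RB,C)\cong C$. The latter is generated by the pairing, because the pairing takes the value $1$. So an element is determined by its value at $\varphi_0$, and we obtain a $\Lambda$-linear injection $\mathbf H\to\Lambda$. If it sends $Z$ to $c$ and $\beta$ to $b$, then $bZ=c\beta$. Evaluating at $\xi_0$ gives $b=0$, and so $\beta=0$.
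\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfe}]
Write $Z'$ for the left hand side, an $H_2$-invariant $\Lambda$-linear map $\tau\otimes I\to S_C^{-1}\Lambda$. The only possible value of $\Gamma$ is $Z'(\xi_0)$. With this value put $\beta=Z'-\Gamma Z$. By Theorem \ref{thmrat} for $\theta$ and $\theta^{\mathbf w}$, and by Proposition \ref{propM}, some element of $S_C$ multiplies $\beta$ into a $\Lambda$-valued map. As $\beta(\xi_0)=0$, Proposition \ref{propopen} shows that $\beta$ vanishes on $\tau\otimes I(\Omega)$. Now \eqref{eqkey} gives $\cP\beta=0$, and $\cP$ is a unit of $S_C^{-1}\Lambda$.
\end{proof}

\appendix
\section{Results on Lagrangians}\label{app}

If $L$ is a graded Lagrangian for a compatible grading, then $L_j$ is the annihilator of $L_{-j}$ in $\WW_j$. In particular $L$ is determined by $L_{<0}$ and the Lagrangian $L_0$ of $\WW_0$.

\begin{lemma}\label{lemgraded}
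Fix a compatible grading and a Lagrangian $L$.
\begin{enumerate}
\item The space $\gr L$ is a Lagrangian, and it is conjugate to $L$ under $G^\Box\cap N(\WW)$.
\item Let $L$ be graded and let $y\in\mathfrak n(\WW)$ have image in $L$. Then $u_y=\exp(y-y^*)$ lies in $G^\Box\cap N(\WW)$, preserves $L$, and acts on it by $\exp(y|_L)$. Every element of $N(L)$ arises in this way.
\item For the doubling grading we have $\psi^\bullet(u_y)=\psi(\tr(ey))$. If $eL\subseteq L$, this is the value at $u_y|_L$ of the character $\psi_e$ of $N(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Two vectors whose top components have opposite degrees pair as these components do. So $\gr L$ is totally isotropic, and it has the dimension of $L$. Lifting a homogeneous basis of $\gr L$ to $L$, we find $x\in N(\WW)$, not necessarily an isometry, with $x(\gr L)=L$. Then $x^*L=(x^{-1}L)^\perp=\gr L$. So $b=x^*x\in N(\WW)$ is self-adjoint and preserves $\gr L$. The same holds for $b^{-1/2}=\exp(-\frac12\log b)$, which is a polynomial in $b$ over $\mathbb Q$. Thus $xb^{-1/2}\in N(\WW)$ is an isometry that carries $\gr L$ to $L$.

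(2) The map $y-y^*\in\mathfrak n(\WW)$ is skew-adjoint, and $y^*$ kills $L^\perp=L$. An element of $\mathfrak n(L)$ extends to such a $y$ by zero on a graded complement of $L$.

(3) We have $\tr(\alpha(y-y^*))=\tr(\alpha y)-\tr(y\alpha^*)=\tr(ey)$. If $eL\subseteq L$, then $ey$ has image in $L$, and its trace can be computed on $L$.
\end{proof}

In the remaining lemmas the grading is the doubling grading.

\begin{lemma}\label{lemorbits}
A Lagrangian $L_0$ of $\WW_0$ meets $W^+$ and $W^-$ in subspaces of equal dimension. The $H_1$-orbits on $\cX$ are the fibres of $L\mapsto\gr(L\cap Y^\bullet)$.
\end{lemma}
\begin{proof}
Regard $U_\pm=L_0\cap W^\pm$ as subspaces of $W$. Since $L_0=L_0^\perp$, the projection of $L_0$ to $W^\pm$ is $U_\pm^\perp$. Hence $\dim U_+=\dim U_-$, and $L_0$ is the preimage of the graph of an isometry $\phi\colon U_+^\perp/U_+\to U_-^\perp/U_-$.

The group $H_1$ preserves $Y^\bullet$ and acts trivially on each quotient $Y^\bullet_{\le j}/Y^\bullet_{<j}$. So $\gr(L\cap Y^\bullet)$ is constant on orbits. Conversely let $L$ and $L'$ have the same invariant. By Lemma \ref{lemgraded}(1) we may take them graded. Then $L_j=L'_j$ for $j\neq0$, and $U_+=U'_+$. Lift $\phi'\phi^{-1}$ to an isometry $U_-^\perp\to(U'_-)^\perp$ and extend it to $g\in G$ by Witt's theorem. Then $\iota(1,g)L=L'$.
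\end{proof}

\begin{lemma}\label{lemopen}
\begin{enumerate}
\item We have $N^\bullet=(N^\bullet\cap M)\ltimes N^\circ$, and restriction to $\Wu$ identifies $(N^\bullet\cap M,\psi^\bullet)$ with $(N(\Wu),\psi_e)$.
\item The set $\Omega$ is an $H_2$-orbit, and the stabiliser of $\Wu$ consists of the products $u\iota(g,g)$ with $u\in N^\bullet\cap M$ and $g\in G$. The map $(u,g)\mapsto(u\iota(g,1))^{-1}\Wu$ is a homeomorphism $N^\circ\times G\to\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $\WW_{<0}\subseteq\Wd\subseteq\WW_{\le0}$, we have $N^\bullet\subseteq\overline P$. Both $\Wu$ and $\Wd$ are graded, so the Levi component of an element of $N^\bullet$ lies in $N^\bullet$. This gives the decomposition, and also $N^\bullet\cap P=N^\bullet\cap M$. The rest is Lemma \ref{lemgraded}(2) and (3) for $L=\Wu$.

(2) The group $H_2$ preserves $Y^\bullet$, and $H_1$ is already transitive on $\Omega$ by Lemma \ref{lemorbits}. If $u\iota(g_1,g_2)$ fixes $\Wu$, then applying $\gr$ shows that $\iota(g_1,g_2)$ does. So $g_1=g_2$ and $u\in N^\bullet\cap P$. By (1), multiplication is a homeomorphism from the product of this stabiliser, $N^\circ$ and $\iota(G\times1)$ onto $H_2$, and the last claim follows.
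\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem{Cai} Y.~Cai, \emph{Twisted doubling integrals for classical groups}, Math. Z. \textbf{297} (2021); arXiv:1908.10298.

\bibitem{CFGK} Y.~Cai, S.~Friedberg, D.~Ginzburg and E.~Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. \textbf{217} (2019), 985--1068.

\bibitem{CFK} Y.~Cai, S.~Friedberg and E.~Kaplan, \emph{The generalized doubling method: local theory}, Geom. Funct. Anal. \textbf{32} (2022).

\bibitem{Dat} J.-F. Dat, \emph{$\nu$-tempered representations of $p$-adic groups, I: $\ell$-adic case}, Duke Math. J. \textbf{126} (2005), 397--469.

\bibitem{DHKM} J.-F. Dat, D.~Helm, R.~Kurinczuk and G.~Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. \textbf{37} (2024); arXiv:2203.04929.

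\bibitem{Di} J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

\bibitem{Gi1} J.~Girsch, \emph{The doubling method in algebraic families}, arXiv:2102.09062.

\bibitem{Gi2} J.~Girsch, \emph{The twisted doubling method in algebraic families}, arXiv:2410.22525.

\bibitem{GiKu} J.~Girsch and R.~Kurinczuk, \emph{Langlands-Shahidi gamma factors and local transfer in families}, arXiv:2610.31615.

\bibitem{GoKa} D.~Gourevitch and E.~Kaplan, \emph{Multiplicity one theorems for the generalized doubling method} (with an appendix by A.~Aizenbud and D.~Gourevitch), J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1909.08382.

\bibitem{HM} D.~Helm and G.~Moss, \emph{Converse theorems and the local Langlands correspondence in families}, Invent. Math. \textbf{214} (2018), 999--1022.

\bibitem{Li} W.-W. Li, \emph{Zeta integrals, Schwartz spaces and local functional equations}, Lecture Notes in Math. 2228, Springer, 2018; arXiv:1508.05594.

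\bibitem{Moss} G.~Moss, \emph{Gamma factors of pairs and a local converse theorem in families}, Int. Math. Res. Not. (2016); arXiv:1412.3500.

\bibitem{MT} G.~Moss and J.~Trias, \emph{The universal Harish-Chandra $j$-function}, arXiv:2509.20169.

\bibitem{PSR} I.~Piatetski-Shapiro and S.~Rallis, \emph{$L$-functions for the classical groups}, in: Explicit constructions of automorphic $L$-functions, Lecture Notes in Math. 1254, Springer, 1987.

\bibitem{Wa} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\end{thebibliography}
\end{document}
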